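# Universal Shape Replication Without Waste Via Self-Assembly With Signal-Passing Tiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much material a self-assembling system must discard in order to copy a shape. Alseth, Hader and Patitz gave a set of signal-passing tiles that replicates every three-dimensional shape at scale 1, but each copy consumes a large amount of fuel. We show that the cost per copy can be removed entirely. A fixed tile set turns a single unmarked input of any shape into infinitely many copies, and the total number of tiles that fail to end up in a copy is bounded by a function of the shape. After a one-time set-up, only one tile type is consumed. From $N$ tiles of that type, an input with $n$ cells yields at least $N/n-6n$ copies. The set-up reads the input with the encoder of Alseth, Hader and Patitz and converts it into passive catalysts. These deliver tiles, hold the disconnected parts of an unfinished copy together, and carry signals between those parts. The construction handles enclosed cavities, rotating tiles and arbitrary signal delays, and the catalysts need only straight-line motion.

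## 1 Introduction

Most artificial self-assembling systems build a structure that was fixed when their tiles were designed. In *shape replication*, the structure is instead presented as an input, and one tile set must copy whatever shape it is given. A natural standard of efficiency comes from biology, where a ribosome is expensive to make but is reused for protein after protein. This paper asks whether a universal replicator can work in this way, with all of its machinery reused and all further material going into the product.

Shape replication was introduced by Abel et al. [1], who copied two-dimensional shapes in a staged model with dissolvable tiles. Chalk et al. [4] replicated a large class of two-dimensional shapes using repulsive glues. In the Signal-passing Tile Assembly Model (STAM) [10], binding events turn glues on and off. There, Keenan, Schweller and Zhong [8] replicated patterns, and Hendricks, Patitz and Rogers [7] replicated hole-free planar shapes at scale 2. Fuel, meaning tiles that are used and then discarded, has been studied for the simulation of Turing machines [10, 11].

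In three dimensions there has been a trade-off between fuel and generality. The basic replicators of Alseth, Hader and Patitz [2] use almost no fuel. However, they need scale 2, flexible glues, and an input that already encodes a Hamiltonian path through itself. The same authors later removed all three requirements [3] and named fuel as the price. For each copy, their decoder visits every cell of the bounding box and discards tiles at each one. The bounding box of an $n$-cell shape can have order $n^3$ cells.

We show that this trade-off is not necessary. Our replicator accepts the inputs of [3], works at scale 1 in the same model, and after its set-up consumes exactly $n$ tiles per copy, which is the minimum possible. Earlier definitions of replication bound the *size* of each junk assembly and allow infinitely many of them. We bound the *total amount* of junk over an infinite run.

There are three obstacles.

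1. A shape built layer by layer is disconnected for much of its growth, and the usual remedy is disposable scaffolding. (See [9] for a related obstruction in three dimensions.) We replace the scaffolding with two interleaved passive combs that hold the parts hand over hand.
2. A signal fires only once, so active machinery wears out. We place every signal on a tile of the final copy, and use passive probes to carry signals across gaps.
3. A glue that has been told to turn off may stay on arbitrarily long. We arrange that a catalyst cannot leave until the glues that must be off are in fact off.

The idea of sweeping through layers while supporting the unfinished part is from the decoder of [3]. Encoding bits by teeth is a standard device [5, 6], as is the zig-zag simulation of Turing machines [12].

Our result has costs of its own. It uses temperature 4 rather than 2. The consumed tile type has a very large, though constant, number of glues. The set-up leaves one large inert assembly per input, whereas the junk assemblies of [3] have size at most 4. Like [3], it is a theorem about the limits of the model and is far from a laboratory design.

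Section 2 gives definitions and three basic tools. Section 3 states and proves the main theorem. Section 4 treats the STAM without rotation, and Section 5 gives an extension and open questions.

## 2 Definitions

### 2.1 Definition of the STAM$^R$ model

We use the STAM with rotation, or STAM$^R$ [3]. A *tile* is a rotatable unit cube. Each face carries a set of glues with distinct labels. A glue has a positive strength and is `latent`, `on` or `off`. A glue $g$ can bind only to a facing glue $g^*$, and only when both are on.

The first time a glue binds, it fires its *signals*. Each signal is an instruction to turn a glue of the same tile on or off. A glue that has been turned off never turns on again.

A system is a multiset of *supertiles*, which are rigid assemblies of tiles, together with a temperature $\tau$. It evolves by the following actions, in any order.

1. Two supertiles combine without overlap, forming bonds of total strength at least $\tau$.
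2. Two facing complementary glues within a supertile bind.
3. A fired signal is carried out.
4. A supertile splits along a cut of strength less than $\tau$.

Throughout, $\tau=4$. An assembly sequence is *fair* if every action that is possible infinitely often is eventually performed. A face is *covered* if a tile of the same supertile lies against it, and is otherwise *exposed*.

We treat motion conservatively. When ruling out errors, we allow every non-overlapping combination and every weak cut. When proving progress, we move catalysts only along collision-free straight lines from or to infinity. In particular, no catalyst is ever trapped in a cavity.

A *shape* is a finite, nonempty, face-connected subset of $\mathbb Z^3$, up to translation and rotation.

**Definition 1.** A *generic input* is a uniformly covered, deconstructable assembly as in [3]. All of its exposed faces carry the same glue. The tile type at a cell depends only on the arrangement of the cell's neighbors, and its tiles are able to turn off their bonds. We double all strengths of [3], which leaves the dynamics unchanged when the temperature is doubled from 2 to 4.

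**Definition 2.** The tiles of the inputs are *drawn*, and any other tile becomes drawn once it shares a supertile with a drawn tile. A *copy* of $s$ is a supertile of shape $s$ that can never again combine or split. The *waste* at a given moment is the number of drawn tiles that are not in copies of input shapes.

Waste therefore counts junk, machinery and unfinished copies.

**Definition 3.** A *catalyst* is a stable supertile whose glues never change state. Our catalysts are *plates*, which are formed as follows.

- There is a connected horizontal layer, the *back*. Its complement in its plane is connected, and each of its cells has a horizontal neighbor outside it.
- Below each back cell hangs a column of at most six cells.
- One back cell, the *root*, has a single neighbor in the back and no column. One further tile, the *cap*, sits on top of the root.

Glues may be specified on any face except the upper faces of the back and the faces of the root and cap.

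**Definition 4.** A *tape* for a string $w$ is an otherwise inert supertile containing a straight row of tiles whose glues, all facing one direction, spell $w$ as input to a zig-zag Turing machine simulation. No tile lies in the half-space in front of the row.

### 2.2 STAM$^R$ gadgets and tools

**Residual bonds.** When a catalyst is due to leave, it will be held by *residual* bonds of total strength exactly 3, whose glues are never turned off, and by some further bonds. It is *released* once an off-signal has been fired for each further bond. Since $\tau=4$, it cannot split off by itself until all those signals have been carried out. Its departure thus certifies that the corresponding glues are off.

**Locks and keys.** Let $w$ be a binary word of length $m$, and let $L=2m+1$. Consider three adjacent parallel rows of cells.

- A *lock* for $w$ is a bar in the first row. It has cells in the middle row at positions $0,L,2L$, and *teeth* in the middle row at positions $2i-1+w_i$ for $1\le i\le m$. The cells at $0,L,2L$ carry *pins* facing the third row. These are strength-1 glues with three different labels.
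- A *key* for $w$ is a bar in the third row, with teeth in the middle row at positions $2i-w_i$. It carries the complementary pins at $0$ and $L$, and possibly at $2L$.

A triple of pin labels is called a *family*.

**Lemma 5.** If two pins of a key are bound to the same lock, then the two words are equal and the key is in the position just described.

*Proof.* The two pins have a common normal and lie on a line perpendicular to it. Matching both therefore determines the relative rotation and translation. Their labels and distance determine $L$, so the words $w$ and $w'$ have equal length. The teeth at $2i-1+w_i$ and $2i-w_i'$ overlap exactly when $w_i\ne w_i'$. ∎

**Oriented growth.** In the set-up, tiles attach by starred input glues, and attachment turns on their unstarred output glues. No starred glue is left exposed, so only single tiles attach. A tile that attaches by two perpendicular faces has a determined orientation.

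A tile that attaches by one face has four possible orientations. As in [3], we make such a tile symmetric by repeating its sideways outputs on all four sides. Its sideways outputs are always weaker than $\tau$.

To keep the surplus outputs from being used, we tag each glue with the coordinates modulo 5 of the cell it is meant to face. Two equally tagged glues facing one cell must be meant for the same cell $c$. If they are the two inputs of a tile, they come from two neighbors of $c$ in perpendicular directions, and these have only one other common neighbor. In zig-zag growth that other cell is the one on which the preceding tile rests, so it is occupied. Hence zig-zag constructions work in the STAM$^R$ as they do without rotation.

## 3 3D Shape Replication Without Waste

**Theorem 6.** There are a finite STAM$^R$ tile set $R$, a tile type in $R$ called the *blank*, and a function $C$ on shapes with the following properties at temperature 4. Start with generic inputs of any shapes $s_1,\dots,s_k$, with repetitions allowed, and an unlimited supply of the tiles of $R$.

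1. At every moment of every assembly sequence, the waste is at most $C(s_1)+\dots+C(s_k)$.
2. Every fair assembly sequence produces infinitely many copies of each $s_i$.
3. Apart from a bounded set-up for each input, only blanks are drawn, and the only drawn tiles that fire signals are blanks.

If there is one input, with $n$ cells, and only $N$ blanks are supplied, then every fair sequence produces at least $N/n-6n$ copies.

The theorem follows from two lemmas and one imported result.

**Lemma 7 (catalysis).** There are a tile type, the blank, and a polynomial-time algorithm that assigns to each finite connected $s\subset\mathbb Z^3$ a set $\mathcal K(s)$ of plates over a fixed finite set of glues, with the following properties. In a system consisting of blanks and the catalysts of $\mathcal K(s_1),\dots,\mathcal K(s_k)$:

1. At all times, all but at most $\sum_i 6|s_i|^2$ of the blanks that have ever bound lie in copies of the $s_i$.
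2. A fair sequence with unlimited blanks produces infinitely many copies of each $s_i$. A fair sequence with finitely many blanks binds all of them.

**Lemma 8 (casting).** Let $P$ be a computable map from strings to finite lists of plates over a fixed finite set of glues. There is a tile set that turns each tape for $w$, using a number of tiles bounded in terms of $w$, into the plates $P(w)$ and one inert assembly. A plate's specified glues turn on only after the plate is complete and has separated.

**Proposition 9 (Alseth, Hader and Patitz [3]).** There is a tile set that turns each generic input of shape $s$, in a number of steps bounded in terms of $s$, into inert junk assemblies of size at most 4 and one tape describing $s$. Different inputs do not interfere with one another.

This is the universal encoder of [3, Section 3], followed by the passing of its output to a Turing machine, which is described in [3, Section 5]. Lemmas 7 and 8 do not depend on it.

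Sections 3.1–3.5 prove Lemma 7, and Section 3.6 proves Lemma 8.

### 3.1 The order of growth

Fix $s$ with $n$ cells. Place it in $[0,X)\times[0,Y)\times[0,Z)$ so that all $Z$ layers are nonempty and layer 0 has a cell with $x\equiv0\pmod 3$. The *class* of a cell is its $x$-coordinate modulo 3, and "class $j$" always means $j \bmod 3$.

A cell of $s$ is *supported* if the cell directly below it is in $s$. For $c\in\{0,1,2\}$, define the *batches*

$$B_{6z+c}=\{\text{supported cells of class }c\text{ in layer }z\},$$
$$B_{6z+3+c}=\{\text{unsupported cells of class }c\text{ in layer }z\}.$$

The first nonempty batch is $B_3$, and the last index is $J=6Z-1$. Put $z_j=\lfloor j/6\rfloor$ and $S_j=B_0\cup\dots\cup B_j$. We use two subsets of $S_j$.

- $A_j$ consists of layer $z_j$ of $S_j$, together with layer $z_j-1$ if $j\bmod 6\in\{0,1,2\}$.
- $F_j$ consists of layer $z_j$ of $S_j$, together with layer $z_j-1$ if $j\bmod 6\in\{0,1\}$.

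Thus $F_j\subseteq A_j=F_{j-1}\cup B_j$.

A cell is *open* for $S_j$ if neither it nor any cell above it in its column lies in $S_j$. A *contact* of $u\in S_j$ is an open cell among $u+e_z$, $u+e_x$ and $u-e_x$. A *run* is a maximal segment of $S_j$ parallel to the $x$-axis.

**Lemma 10.** Let $3\le j\le J$.

(a) Every component of $S_j$ meets $F_j$, and the highest nonempty layer of $S_j$ lies in $F_j$.

(b) Every component of $A_j$, every component of $F_j$, and every run in the highest layer of $S_j$ has contacts in all three classes.

*Proof.* (a) A component equal to $s$ contains the top layer, which is then layer $z_j$. Any other component has a cell $a$ adjacent to some $b\in s\setminus S_j$. Since $b$ lies in layer $z_j$ or higher, $a$ lies in layer $z_j$ or $z_j-1$. In the latter case $b$ is a supported cell of layer $z_j$ that is not yet placed, so $j\bmod 6\in\{0,1\}$. Hence $a\in F_j$.

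The highest layer is either layer $z_j$ or, if that is still empty, layer $z_j-1$. In the second case it equals $F_j$, because $F_j$ is nonempty.

(b) Take a run in the highest layer that the given set meets. It suffices to show that the cells on top of this run and the two cells extending it are open, since these cover at least three consecutive values of $x$. This is clear if the run is in the highest layer of $S_j$.

Otherwise the run lies in layer $z_j-1$, and only supported cells of layer $z_j$ have been placed. No cell of $S_j$ is on top of the run, since it would belong to the same component. The two extending cells are not in $s$, so the cells above them are unsupported and have not been placed. ∎

The three classes will serve, in rotation, an old holder, a new holder, and the probes that pass between tiles.

### 3.2 The plan

An unfinished copy contains a single *token*, which drives a fixed sequence of *events*. The catalysts are *holders* $H_2,\dots,H_J$, one *probe* for each jump, and one *carrier* for each cell of $s$. There is also one *jig*, used in Section 3.4. Probes and carriers are together called *couriers*.

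When the token is on a tile $u$, the possible events are as follows.

- **Step.** The token moves to an adjacent tile, leaving a permanent strength-4 bond.
- **Jump.** A probe touches $u$ and a tile $u'$, and the token moves to $u'$.
- **Delivery.** A carrier touches $u$ and brings a new tile $v$, which receives the token.
- **Call.** A new holder docks, touching $u$.
- **Grip.** The tile $u$ forms a strength-4 bond with a holder that is present.

A catalyst always touches a placed tile from one of that tile's contacts.

A *tour* of $A_j$ traverses each component depth-first by steps. It passes from one component to the next by a jump whose two contacts are in class $j+1$. Tours exist by Lemma 10(b).

For $j=3,\dots,J$, *phase* $j$ has four stages. For $j>3$ it starts with the token in the highest layer of $S_{j-1}$.

1. **Deliver the cells of $B_j$ one at a time.** For the first delivery, the token steps along its run to a tile with a contact in class $j+1$. Each later delivery uses the contact on top of the preceding new tile. After $v$ is delivered, the token steps to each placed neighbor of $v$ and back. If $v-e_x\notin S_{j-1}$, then $v$ grips $H_{j-1}$ at that cell. Finally $v$ releases its carrier. The first delivery of phase 3 has no sending tile and creates the token.
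2. **Call $H_j$.** The token is now in the highest layer of $S_j$. It steps along its run to a tile with a contact in class $j$, and calls $H_j$ there.
3. **Grip $H_j$.** The token tours $A_j$. In each component of $F_j$, one tile grips $H_j$ at a contact in class $j$.
4. **Release $H_{j-1}$.** The token tours $A_j$ again, and each tile turns off its glues to $H_{j-1}$. The token then follows a third tour until it reaches the highest layer of $S_j$.

Stage 4 reaches every tile bound to $H_{j-1}$, because all such tiles lie in $F_{j-1}\cup B_j=A_j$.

After phase $J$ there are three closing operations.

1. A tile of the token's run makes a special grip of strength 3 on $H_J$, called the *keel*.
2. A tile of the same run jumps to itself, using a probe in class $J-1$. This *check* will certify that $H_{J-1}$ has left.
3. The token traverses $s$ depth-first by steps. Each tile turns off its glues to $H_J$, except for the keel.

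A cell lies in $A_j$ for at most nine values of $j$, so it takes part in at most $K$ events, for an absolute constant $K$. Each event involves at most two cells. We can therefore greedily give the events $2K$ *colors* so that events sharing a cell have different colors.

### 3.3 The catalysts

A *finger* is a vertical column of tiles that descends to a contact.

**Holders.** The body of $H_j$ is a comb occupying heights $z_j+2$ and $z_j+3$. Its *rails* fill the columns of class $j$ with $-1\le x\le X$ and $0\le y<Y$. They are joined by a *spine* along $y=Y$ if $j$ is even, and along $y=-1$ if $j$ is odd. East of the rails, the even spine turns to follow $y=1$. The two kinds of spine then run parallel, with the row $y=0$ between them.

```
#########################
        #o.#o.#o.#o.#o. #
        #o.#o.#o.#o.#o. ##################
        #o.#o.#o.#o.#o.
oooooooooooooooooooooooooooooooooooooooooo
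```
*Figure 1. Two consecutive holders (`#` and `o`) from above, without teeth or roots. Dots mark the third class. The holders lock together in the east, and couriers lock on in the west.*

Fingers descend from the rails to all contacts that the plan assigns to $H_j$. These include each cell $v-e_x\notin S_j$ with $v\in B_{j+1}$. All of these cells have class $j$ and are open for $S_j$.

Reserve three long disjoint intervals along the eastern stretch. For $3\le j\le J$, interval $j\bmod 3$ holds a lock on $H_{j-1}$ and a three-pin key on $H_j$. The pins are at height $z_j+2$, which both holders occupy. The word is an injective encoding of $(s,j)$, and the family is determined by $j\bmod 6$.

Each $H_j$ also has a *courier lock* on a western extension of its spine, facing away from the other spine. Its word encodes $(s,j)$. Its family is one of six further families, again determined by $j\bmod6$.

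**Couriers.** The probes of phase $j$ and the carriers of phase $j+1$ use the courier lock of $H_j$. The check probe uses that of $H_J$.

A courier using the lock of $H_j$ has its back at height $z_j+5$, above the holders and their caps. Its key hangs beside the lock and has two pins. The only exception is the very first carrier, whose key has three pins.

The back consists of the key's footprint, an eastward extension of its bar, and straight branches to the fingers. A probe has fingers to its contacts. A carrier for $v$ has a finger to its contact, if it has one, and a finger ending at $v+e_z$.

Adding a root at the western end makes each holder and courier a plate. We record four consequences of this geometry.

- **(G1)** Consecutive holders occupy disjoint columns. The spines of $H_{j-2}$ and $H_j$ overlap.
- **(G2)** Couriers that use the same lock overlap each other. Each courier that uses the lock of $H_{j-1}$ has a finger in class $j$, and so overlaps a rail of $H_j$. The check probe overlaps $H_{J-1}$.
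- **(G3)** No tile of $S_{j+2}$ lies at or above a cell of $H_j$, since $B_{j+1}$ and $B_{j+2}$ are in other classes.
- **(G4)** A courier can descend vertically into place once the previous courier and any released holder have left. Its fingers, and the tile it carries, use open columns outside the classes of the remaining holders.

### 3.4 The blank

The *script* of a cell lists, in order, the events in which it takes part. For each event it records the kind, the color, the cell's role, the face used, and the glues to turn off afterwards. A script has length at most $K$ and does not refer to other scripts, so there are finitely many possible scripts. The blank has latent glues for all of them.

**Loading.** One face of the blank is its *foot*. Initially, the only glues that are on lie on the foot. They are a starred *load* glue of strength 3, and one starred *script* glue of strength 1 for each script.

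Under its finger at $v+e_z$, the carrier for $v$ has the complements of the load glue and of the script glue for $v$. A blank therefore attaches at $v$, foot upward, in one of four orientations. Its script glue then turns on a starred strength-1 *frame* glue on each of its four sides.

The jig determines the orientation. It is a straight rod of six cells, with its root at one end. On one side of the other end it has a starred *anchor* glue of strength 3, and on the next cell it has the complements of the frame glues.

The carrier has the anchor's complement on the $-x$ face of $v+e_z$. The jig rises from below, binds the anchor, and binds the frame glue on the $-x$ face of the blank. That frame glue turns itself off, which releases the jig, and turns on a starred strength-1 *landing* glue on the same face.

**Versions.** The blank now runs one *version*, meaning one script in one of four orientations. Each later glue that has signals is private to a version, which is recorded in its label. Its counterpart is a *bundle*, which contains the complementary label for every version. A blank turns on the private glues of only one version, so a bundle forms at most one bond. The same holds for the frame glues, which are private to a script. Bundles let a tile address its neighbor without knowing the neighbor's script.

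The cell $v-e_x$ is occupied by an earlier tile or by a finger of the current holder. In either case its $+x$ face has a landing bundle. When the landing glue of $v$ binds, $v$ turns on its own landing bundle, together with all its *listener* and *receive* glues.

**Events.** Each event has a *starter*, turned on by the tile with the token, and a *trigger*. When the trigger binds, it fires the off-signals listed in the script and turns on the starter of the next event.

| Event | Starter | Trigger | Strength of each |
|---|---|---|---|
| step | starred bundle | listener on the next tile | 4 |
| jump | *send* glue | receive glue on $u'$ | 1 |
| delivery | send glue | landing glue on $v$ | 1 |
| call | *call* glue | the same glue | 1 |
| grip | *grip* glue | the same glue | 4 (keel: 3) |

On the blank, all of these are starred except the listeners. Apart from landing glues, their labels include the kind and color of the event. Each catalyst has the counterparts at its contacts.

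A receive glue turns itself off when it binds. A tile releases its carrier by turning off its load glue and the script glue that is bound. Send glues, step bonds and the keel are never turned off.

Every docking thus has strength exactly 4, and every residual has strength 3.

| Catalyst | Docks by | Residual |
|---|---|---|
| $H_j$, $j\ge3$ | 3 pins + call | 3 pins to $H_{j+1}$, or the keel if $j=J$ |
| probe | 2 pins + send + receive | 2 pins + send |
| loaded carrier | 2 pins + send + landing | 2 pins + send |
| first loaded carrier | 3 pins + landing | 3 pins |
| jig | anchor + frame | anchor |

A new copy begins when the first loaded carrier docks on a free $H_2$. The residual of $H_2$ is its three pins to $H_3$.

### 3.5 Proof of correctness

A *workpiece* is a supertile that has executed an initial segment of the plan for some $s$. It consists of the blanks delivered so far, one holder or two consecutive holders, and at most one courier, which is locked to the newer holder. All are in their planned positions.

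**Lemma 11.** In every assembly sequence, each supertile is a free blank, a free catalyst, a carrier with one blank and possibly a jig, a workpiece, or a copy. A catalyst leaves only after it has been released, and it leaves alone, with its residual bonds intact up to that moment.

*Proof.* We use induction on the number of actions. By the induction hypothesis, every non-residual glue that bound a blank to a departed catalyst is off. Step and grip glues are turned on only on covered faces, and load and landing glues are covered at delivery. This gives the following fact.

> **(E)** On a workpiece or copy, the only starred glues of blanks that can be both on and exposed are send, receive, call, script and frame glues, all of strength 1, and the keel of a copy. A catalyst has at most one face with a counterpart of each of these kinds, and that face is covered while the catalyst is docked. No call glue is on in a copy.

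*Pins.* All pins bound between two supertiles belong to one lock and one key. For couriers this holds because only a free courier exposes a courier key, and the two holders of a workpiece have different families.

A supertile containing holders exposes at most one holder key, of some index $a$. It exposes at most one holder lock, of index $a+d$ with $d\in\{1,2\}$. If two such supertiles bound in both directions, we would have $d+d'\equiv0\pmod 6$, which is impossible.

By Lemma 5, either at most one pin binds, or the two supertiles belong to the same $s$ and are in their planned relative position.

*Combinations.* We consider the possible pairs.

- A free blank can bind only to an empty carrier.
- A jig needs its anchor. From the anchor, its frame bundle can meet a blank only from the cell $v-e_x$. In a workpiece that cell is occupied. So a jig attaches only to a free loaded carrier, and only once per blank.
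- By (E), two supertiles that are each a workpiece or a copy can bind only by pins, with strength at most 3. The same is true of two free holders. Two free couriers cannot bind.
- A free courier binds a copy with strength at most 2, and a free holder binds a copy with strength at most 3.
- A free courier and a free holder can bind only by pins and one landing glue. The total reaches 4 only for the first loaded carrier and $H_2$, and this starts a workpiece.

The remaining case is a free holder or courier meeting a workpiece. Apart from pins, it can form at most two bonds, each of strength 1. The possibilities are a call bond, or a send bond together with a receive, script or landing bond. So at least two pins are needed, and the catalyst is in its planned position. There it needs every bond listed in the docking table.

If its event lies in the future, the send or call glue is not yet on. If its event lies in the past, there are three possibilities: an identical catalyst is still in place, its blank would overlap a placed tile, or the required non-residual glues are off. An empty carrier reaches only strength 3. Hence only the catalyst of the current event can dock.

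By (G1) and (G2), $H_j$ docks only after $H_{j-2}$ and all earlier couriers have left, and two couriers never coexist. The result is again a workpiece. By (G2), $H_{J-1}$ has also left before $H_J$ is released.

*Bonds and signals.* Inside a workpiece, facing glues are complementary only if they are a planned load, script, landing or pin pair, or belong to the same event. This is ensured by the colors. An event's trigger can bind only after its starter is on. The unused script and frame glues never meet a counterpart. So triggers fire exactly in the order of the plan.

*Splits.* Adjacent placed tiles are joined by step bonds before the later tile releases its carrier. By Lemma 10(a), stage 3 attaches every component of $S_j$ to $H_j$ before stage 4 begins to release $H_{j-1}$. Each new tile is bonded to its $-x$ neighbor or grips the current holder.

There is therefore always a *core* connected by strength-4 bonds. It contains all placed tiles, except possibly one that has just landed, and one holder. During the closing traversal we take the core to be $s$ alone. Outside the core there are at most one holder, one courier and one new tile. We check the cuts that separate these from the core.

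- A newly landed tile alone has a cut of strength at least 5, and so does its carrier alone. Together they have a cut of strength 4.
- Any other catalyst alone has a cut of strength at least 3. Equality holds only after it has been released and all its off-signals have been carried out.
- The outside holder has bonds of total strength at least 3 to the core. The courier and the new tile each have a bond to the core as well. So a cut that removes this holder together with anything else has strength at least 4.

Thus only a released catalyst can split off, and it does so alone. The same is immediate for a jig on a carrier.

When $H_J$ leaves, what remains is a strongly connected assembly of shape $s$. By the analysis of combinations it cannot combine with anything, so it is a copy. ∎

**Lemma 12.** In a fair sequence in which free blanks remain available, the catalysts and workpieces of each $s_i$ undergo infinitely many actions.

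*Proof.* Suppose that those of $s=s_i$ undergo only finitely many, and consider the state after the last one. By fairness, they have no pending signals and no bonds waiting to form.

A released courier can leave upward, so none is present. A courier that is present but not released is a carrier whose tile still has steps or grips to perform, and these are possible. So no courier is present at all. A released holder could then leave upward by (G1) and (G3), so none is present either.

A jig on any carrier is eventually released and can leave downward. Hence some jig is free infinitely often. Blanks and jigs can reach a free carrier from below, so every carrier of $s$ is loaded and has its landing glue on.

If there is no workpiece, the first carrier can descend onto $H_2$. Otherwise, take a workpiece that has executed the most events. It has not finished the plan, since $H_J$ would then have been released. If its next event is a step or a grip, that event is possible.

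If the next event needs a catalyst, that catalyst is free, because a workpiece containing it would be further advanced. It can descend into place by (G1), (G3) and (G4). In every case an action is possible, which contradicts fairness. ∎

*Proof of Lemma 7.* Every workpiece contains a holder. The set $\mathcal K(s)$ has $6Z-2$ holders and $n$ carriers, and $Z\le n$. By Lemma 11, it accounts for at most $(6Z-2)n+n\le6n^2$ bound blanks outside copies. This proves part 1.

Each loading of a carrier, and each workpiece, involves a bounded number of actions. So Lemma 12 gives infinitely many copies when blanks are unlimited. With finitely many blanks there are only finitely many actions, so by Lemma 12 no blank stays free.

The plan has $O(n)$ events, and each catalyst has size polynomial in $n$ and is computable in polynomial time. ∎

### 3.6 Casting the catalysts

*Proof of Lemma 8.* We grow an assembly, the *foundry*, with one trench for each plate. Each plate is then grown upside down in its trench. We use the oriented growth of Section 2.2.

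**The floor.** A zig-zag simulation computes from $w$ a sufficiently large number $\Lambda$, and leaves a row of length $\Lambda$ containing $w$. Further zig-zag rows, stopped by a diagonal marker, extend this to a $\Lambda\times\Lambda$ square.

Regard the path that snakes through this square as a folded Turing machine tape. Run a second zig-zag simulation on it, with each successive row being a whole layer stacked on the previous one. Each tile inherits the turns of the path from the tile below.

The last layer is the *floor*. It can display any computable array over a fixed finite alphabet. We make it display the backs of the plates of $P(w)$, turned upside down and well separated. Each entry also contains the bounded instructions for the seven cells above it.

**The walls.** The part of the floor outside the backs is connected. Over it we grow seven layers of wall. Each layer starts at a corner and follows a spanning tree, with each further tile attaching to the tile below and to its parent. This leaves a trench in the shape of each back.

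**The plates.** Fix a spanning tree of each plate without its cap. The tree starts at the root, spans the back, and continues along each column.

Every cell other than the root attaches by a strength-3 glue from its parent and a strength-1 glue from the foundry. The foundry glue names the cell's tile type. It comes from the floor for a back cell, and from an adjacent wall for a column cell. Such a wall exists by Definition 3. The two input faces are perpendicular, so the cell is oriented. Every vacant site is open from above.

The root attaches to the floor by two glues of strengths 3 and 1 on a single face. These glues carry no signals on the root. Its arrival makes the floor tile send a strength-4 starting message, whose glue turns itself off on binding. Only then does the root offer its output, on all four sides. Just one side has a matching floor glue.

Here and below, a *message* is a starred strength-4 glue turned on at a covered face, where it binds an unstarred listener.

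**Separation.** Each leaf sends a completion message to its parent. Each inner cell listens to its children one after another and then reports to its own parent. The root listens on all four sides.

When the root hears the message, it sends a release message down the tree. Every cell, including the root, turns off its strength-1 glue to the foundry. The root's strength-3 bond is the residual. The plate can therefore leave, vertically, only when all its other bonds to the foundry are broken.

A second root may then attach to the floor. It stays inert, because the starting message cannot be sent again.

**Activation.** Along with the release message, the root turns on an unstarred strength-4 glue on the face that rests on the floor. The label records which side its child is on, and the cap tile has all four complements. The cap can attach only after the plate has left.

Until the cap attaches, the plate's only exposed starred glue that is on is the root's strength-3 glue. So the plate cannot combine with a foundry or with another plate. The cap covers this glue. Its binding sends a last message down the tree, which turns on the specified glues.

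The surplus sideways glues of the root cannot hold a tile without a foundry glue, and its surplus listeners never meet an exposed partner. The finished plate is therefore a catalyst. ∎

### 3.7 Proof of Theorem 6

Let $R$ consist of the tiles of Proposition 9, the blank, and the tiles of Lemma 8 for the map that sends a description of $s$ to $\mathcal K(s)$. The three parts use disjoint labels, except for the tape glues and the specified glues of the plates.

Each input $s_i$ produces a set $\mathcal K(s_i)$, for the orientation of $s_i$ chosen by the encoder, and draws a bounded number $D(s_i)$ of tiles in doing so. Catalysts appear at different times, and their glues turn on gradually. This can only delay the actions considered in Lemma 11, and in a fair sequence all of them are eventually ready.

Lemma 7 now gives parts 1–3, with $C(s)=D(s)+6|s|^2$. If there is one input and $N$ blanks, all the blanks are eventually bound and at most $6n^2$ lie outside copies. The number of copies is thus at least $N/n-6n$. ∎

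## 4 Replication Without Waste in the STAM

The construction also works when tiles cannot rotate. A blank's orientation is then known in advance, so we omit the jig and let the script glue turn on the landing glue directly. All remaining catalysts have their backs facing the same way. They can therefore be cast in the orientation in which they dock, and all their motions are translations.

Without rotation, the encoder can always start from the same corner [3, Section 4], so its tape has a fixed orientation. Theorem 6 therefore holds in the standard three-dimensional STAM as well.

## 5 Beyond Shape Replication

The foundry can run any computation before it lays out the plates. Applying Lemma 8 to the map $s\mapsto\mathcal K(f(s))$ gives the following.

**Corollary 13.** For every computable map $f$ from shapes to shapes, there is a tile set that turns one generic input of any shape $s$ into infinitely many copies of $f(s)$. The number of drawn tiles outside those copies is bounded in terms of $s$. The blank is the same for every $f$.

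Scaled shapes, and connected complements within a bounding box, can thus be produced at no cost per copy beyond their own tiles. The same holds for a shape specified by a program on a tape. That statement uses only Lemmas 7 and 8.

Three questions remain open.

1. Can bounded total waste be achieved at temperature 2? Our couriers use four weak bonds, two to check position and identity and two to check that both tiles are ready.
2. How few signals per tile suffice if several consumable tile types are allowed?
3. How small can the set-up cost $C(s)$ be? In particular, can the first copy of every $n$-cell shape be made with $O(n)$ tiles when many different inputs share one solution?
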